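\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\inter}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}

\begin{document}

\title{Averages, free curves and periodic points on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kocsard and Koropecki proved that if a torus homeomorphism homotopic to the identity has no free curve and its rotation set has empty interior, then all rational points of the rotation set are realized by periodic orbits, and there is a fixed point. We give a short proof of both statements. Free curves are found as level curves of Birkhoff averages. The only dynamical results that we quote, apart from the ergodic theorem, are the basic properties of the rotation set and Franks' lemma on periodic $\epsilon$-chains.
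\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a homeomorphism of $\T^2=\R^2/\Z^2$ homotopic to the identity, and let $f\colon\R^2\to\R^2$ be a lift. Misiurewicz and Ziemian \cite{MZ} associated to $f$ its \emph{rotation set} $\rho(f)$, which consists of the limits of the convergent sequences
\[
\frac{f^{n_i}(z_i)-z_i}{n_i},\qquad z_i\in\R^2,\quad n_i\to\infty .
\]
A rational point $p/q$, where $p=(p_1,p_2)\in\Z^2$, $q\geq 1$ and $\gcd(p_1,p_2,q)=1$, is \emph{realized by a periodic orbit} if the equation $f^q(z)=z+p$ has a solution.

Franks showed that a rational point of $\rho(f)$ is realized if it is extremal \cite{Fr88} or interior \cite{Fr89}. When $\rho(f)$ is a segment, realization may fail. It does hold if the slope is irrational \cite{JZ}, or if $F$ preserves area \cite{Fr95}. Kocsard and Koropecki found a topological hypothesis that serves the same purpose. A \emph{free curve} for $F$ is an essential simple closed curve disjoint from its image, and $F$ has the \emph{curve intersection property} if no such curve exists.

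\begin{theoremA}[\cite{KK}]
Suppose that $F$ has the curve intersection property and that $\rho(f)$ has empty interior. Then each point of $\rho(f)\cap\Q^2$ is realized by a periodic orbit.
\end{theoremA}

In the closed annulus, Guillou \cite{Gu94} obtained a fixed point from the absence of free curves and of free arcs crossing the annulus. Bestvina and Handel \cite{BH} showed that the corresponding statement fails on the torus. The second theorem of \cite{KK} says that it can only fail when the rotation set is two-dimensional.

\begin{theoremB}[\cite{KK}]
If $F$ has the curve intersection property and no fixed point, then $\rho(f)$ has nonempty interior.
\end{theoremB}

The proofs in \cite{KK} start from Guillou's theorem on periodic Brouwer lines \cite{Gu08}, Franks' theorem on extremal points, and the curve theorem of Kwapisz \cite{Kw} and B\'eguin, Crovisier, Le Roux and Patou \cite{BCLP}. They proceed through two inductions based on a ``wedge'' operation on lines, and a case analysis according to the slope of $\rho(f)$, which for Theorem B involves continued fractions. Finer information on rotation segments was later obtained by D\'avalos \cite{Da}, with the help of Le Calvez's equivariant Brouwer theory.

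Our proof works with functions instead of lines. A periodic Brouwer line gives a function that does not decrease along orbits, and averaging this function twice produces a free level set. This replaces both inductions. A single average replaces the curve theorem, and Theorem A needs no discussion of slopes. Theorem B then follows from a short lemma on lattice points. We also prove what we need of the theorems of Guillou and Franks, by applying linear programming duality to a finite graph. A reader who accepts these two theorems, as is done in \cite{KK}, can skip \S\ref{sec:graph}.

Several ideas are borrowed. From \cite{KK} we keep the study of $f^q-p$ through a Brouwer line, and the plan of reducing Theorem B to Theorem A by integer shears. Averaging circle-valued maps comes from the theory of cross sections of Schwartzman \cite{Sc} and Fried \cite{Fri}; see Marty \cite{Ma} for equivariant Lyapunov functions and partial sections of flows. The combination of Conley's attractors with $\epsilon$-chains is due to Franks \cite{Fr88,Fr89}, and the use of bricks to build attractors is standard (see for instance \cite{BCLP}). The duality argument of Lemma \ref{lem:weights} is familiar from the search for cycles in periodic graphs \cite{CM}. What we add is the double average in \S\ref{sec:proofA}, the derivation of Proposition \ref{pro:brouwer} from the graph, and the determinant argument in Lemma \ref{lem:lattice}.

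\section{Notation and preliminaries}

We write $\pi\colon\R^2\to\T^2$ for the projection. All torus homeomorphisms are homotopic to the identity, so their lifts commute with integer translations. The letters $f$ and $g$ denote lifts of $F$ and $G$.

\subsection{The rotation set and periodic chains.}
It follows from the definition that $\rho(f^q-p)=q\rho(f)-p$ for $q\geq1$ and $p\in\Z^2$. We quote two results.

\begin{theorem}[\cite{MZ}]\label{th:mz}
The set $\rho(g)$ is nonempty, compact and convex. For each extremal point $v$ there is an ergodic $G$-invariant probability measure $\mu$ such that $(g^n(z)-z)/n\to v$ for $\mu$-almost every $\pi(z)$.
\end{theorem}

\begin{lemma}[{\cite[Lemma 2.1]{Fr89}}]\label{lem:franks}
If $g$ has no fixed point, then for some $\epsilon>0$ there is no periodic $\epsilon$-chain, that is, no sequence $z_0,\dots,z_n=z_0$ in $\R^2$ with $n\geq1$ and $\|g(z_i)-z_{i+1}\|<\epsilon$ for $0\leq i<n$.
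\end{lemma}

The latter is a perturbative form of Brouwer's lemma that an orientation-preserving plane homeomorphism with a periodic point has a fixed point.

\subsection{Integer forms and averages.}
An \emph{integer form} is a linear map $\ell\colon\R^2\to\R$ with $\ell(\Z^2)\subset\Z$. It is \emph{primitive} if $\ell(\Z^2)=\Z$. In that case we set $\A_\ell=\R^2/(\Z^2\cap\ker\ell)$. This is an open annulus, on which $\ell$ tends to $+\infty$ at one end and to $-\infty$ at the other. We denote by $T$ the deck transformation of $\A_\ell\to\T^2$ with $\ell\circ T=\ell+1$. A lift $g$ induces a homeomorphism $\hat g$ of $\A_\ell$, which commutes with $T$ and preserves each end.

For any integer form $\ell$, an \emph{$\ell$-function} is a continuous $\phi\colon\R^2\to\R$ such that $\phi-\ell$ is $\Z^2$-periodic. Its averages
\[
A_N\phi=\frac1N\sum_{i=0}^{N-1}\phi\circ f^i
\]
are again $\ell$-functions, and
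\begin{equation}\label{eq:avg}
(A_N\phi)\circ f-A_N\phi=\frac{\phi\circ f^N-\phi}{N}.
\end{equation}
Both $\phi-\ell$ and $f-\mathrm{id}$ are bounded. Hence, by the definition of $\rho(f)$, \emph{given a neighborhood of $\ell(\rho(f))$, the function \eqref{eq:avg} takes all its values in that neighborhood when $N$ is large}.

\subsection{Curves.}\label{sec:curves}
Call a subset of $\T^2$ \emph{large} if it contains the complement of finitely many pairwise disjoint closed disks. A large set contains a simple closed curve in every primitive homotopy class, since the disks can be isotoped off any given simple closed curve. If $\Sigma$ is a finite union of pairwise disjoint inessential simple closed curves, then some component of $\T^2\setminus\Sigma$ is large. Indeed, the disks bounded by these curves are nested or disjoint, and the complement of the maximal ones is such a component.

\section{Realizing periodic orbits}

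We first state the ingredients of Theorem A, and leave their proofs until after that of the theorem. The first contains what we need from Franks \cite{Fr88} and Guillou \cite{Gu08}, respectively.

\begin{proposition}\label{pro:brouwer}
Suppose that $g$ has no fixed point. Then
\begin{enumerate}
\item the origin is not an extremal point of $\rho(g)$;
\item for some primitive form $\ell$, the map $\hat g$ has a free curve in $\A_\ell$.
\end{enumerate}
\end{proposition}

The next two lemmas turn curves into functions and functions into curves.

\begin{lemma}\label{lem:function}
Suppose that $\hat g$ has a free curve in $\A_\ell$. After replacing $\ell$ by $-\ell$ if necessary, there is an $\ell$-function $\phi$ such that $\phi(g(z))\geq\phi(z)$ for all $z$, with equality only if $\phi(z)\in\Z$.
\end{lemma}

\begin{lemma}\label{lem:level}
Let $\ell$ be a nonzero integer form. Then $F$ has a free curve if either of the following holds:
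\begin{enumerate}
\item there are an $\ell$-function $\Phi$ and $c\in\R$ such that $\Phi(f(z))-\Phi(z)\notin\Z$ whenever $\Phi(z)\in c+\Z$;
\item $\ell(\rho(f))\cap\Z=\emptyset$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem A.}\label{sec:proofA}
Suppose that $p/q\in\rho(f)$ is not realized, so that $g=f^q-p$ has no fixed point. The convex set $\rho(g)$ has empty interior and contains the origin, which is not extremal by Proposition \ref{pro:brouwer}(1). So it is a segment with the origin strictly between its endpoints.

Take $\ell$ and $\phi$ from Proposition \ref{pro:brouwer}(2) and Lemma \ref{lem:function}. Since $\phi\circ g^n\geq\phi$ for $n\geq1$ and $\phi-\ell$ is bounded, we have $\ell\geq0$ on $\rho(g)$. Therefore $\ell$ vanishes on this segment, and $\ell(\rho(f))=\{\ell(p)/q\}$. As $F$ has no free curve, Lemma \ref{lem:level}(2) shows that $\ell(p)/q$ is an integer, say $\ell(m)$ with $m\in\Z^2$. Replacing $f$ by $f-m$ and $p$ by $p-qm$, which does not change $g$, we obtain
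\[
\ell(\rho(f))=\{0\},\qquad \phi\circ f^q=\phi\circ g .
\]

Now we average twice. Let $\psi=A_q\phi$. By \eqref{eq:avg},
\begin{equation}\label{eq:psi}
\psi\circ f-\psi=\frac{\phi\circ g-\phi}{q}\geq0,
\end{equation}
with equality only at points where $\phi$ is an integer. Let $\Phi=A_N\psi$, with $N\geq q$. For $N$ large, \eqref{eq:avg}, \eqref{eq:psi} and $\ell(\rho(f))=\{0\}$ give
\[
0\leq\Phi\circ f-\Phi=\frac{\psi\circ f^N-\psi}{N}<1 .
\]
Suppose that $\Phi(f(z))=\Phi(z)$. Then the nondecreasing sequence
\[
\psi(z),\ \psi(f(z)),\ \dots,\ \psi(f^N(z))
\]
is constant. Thus $\Phi(z)=\psi(z)$, and equality holds in \eqref{eq:psi} at $f^i(z)$ for $0\leq i<q$. The numbers $\phi(f^i(z))$, $0\leq i<q$, are therefore integers, and their mean $\psi(z)=\Phi(z)$ lies in $\frac1q\Z$.

It follows that $0<\Phi\circ f-\Phi<1$ wherever $\Phi\in\frac1{2q}+\Z$. By Lemma \ref{lem:level}(1), $F$ has a free curve, which is a contradiction. \qed

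\subsection{Proof of Lemma \ref{lem:function}.}
The free curve $\gamma$ separates the ends of $\A_\ell$. Let $W$ be the component of its complement that contains $\hat g(\gamma)$, and choose the sign of $\ell$ so that $\ell\to+\infty$ at the end contained in $W$. Since $\hat g$ preserves the ends, $\hat g(\overline W)\subset W$.

Choose a continuous $u\colon\A_\ell\to[0,1]$ equal to $0$ outside $W$ and to $1$ on $\hat g(\overline W)$. For every $x$, either $u(x)=0$ or $u(\hat g(x))=1$. So $u\circ\hat g\geq u$, with equality only where $u$ is an integer. Each term of the locally finite sum
\[
\phi=\sum_{j\geq0}u\circ T^{-j}+\sum_{j<0}\bigl(u\circ T^{-j}-1\bigr)
\]
has this property, hence so does $\phi$. Finally $\phi\circ T=\phi+1$, so the lift of $\phi$ to $\R^2$ is an $\ell$-function. \qed

\subsection{Proof of Lemma \ref{lem:level}.}
In case (1), $\Phi$ induces a map $\theta\colon\T^2\to\R/\Z$, which acts on fundamental groups as $\ell$. The compact set $\theta^{-1}(c)$ is disjoint from its image under $F$, and so is some neighborhood $O$ of it. Take a smooth map $\theta'$ close to $\theta$ and a regular value $c'$ close to $c$. Then $\theta'$ is homotopic to $\theta$, and $\Sigma=(\theta')^{-1}(c')$ is a finite union of disjoint simple closed curves in $O$.

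If none of these curves were essential, then by \S\ref{sec:curves} the set $\T^2\setminus\Sigma$ would contain loops in the classes $(1,0)$ and $(0,1)$. On these loops $\theta'$ omits $c'$ and so has degree zero, contrary to $\ell\neq0$. Thus $O$ contains an essential simple closed curve, which is free.

In case (2), $\R\setminus\Z$ is a neighborhood of $\ell(\rho(f))$. By \eqref{eq:avg}, $\Phi=A_N\ell$ satisfies (1) for $N$ large. \qed

\subsection{Proof of Proposition \ref{pro:brouwer}.}\label{sec:graph}
Tile $\R^2$ by rows of closed squares of side $1/n$, with $n$ even, shifting every other row by half a side. We call these squares \emph{bricks}. The tiling is $\Z^2$-invariant and three bricks meet at each vertex, so the boundary of any union of bricks is a one-dimensional submanifold.

Draw an arrow $B\to B'$ when $g(B)$ meets $B'$. If a family of bricks is closed under following arrows, then $g$ maps its union into the interior of that union. Take $\epsilon$ from Lemma \ref{lem:franks}, and $n$ so large that all bricks and their images have diameter less than $\epsilon/2$. Then there is no cycle of arrows, because the centers of its bricks would form a periodic $\epsilon$-chain.

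Choose representatives $B_a$, $a\in V$, of the bricks modulo $\Z^2$. Let $\Gamma$ be the finite directed graph with vertex set $V$ that has an edge $(a,m,b)$ from $a$ to $b$, with \emph{label} $m\in\Z^2$, whenever $B_a\to B_b+m$. As there is no cycle of arrows, the labels along a nonempty closed walk in $\Gamma$ never add up to zero.

\begin{lemma}\label{lem:weights}
Let $C$ be a strongly connected subgraph of $\Gamma$. There are a primitive form $\ell$ and a function $h\colon V\to\Q$ such that the weight
\[
w(a,m,b)=\ell(m)+h(b)-h(a)
\]
is nonnegative on all edges of $C$, and positive on at least one if $C$ has edges.
\end{lemma}

\begin{proof}
We may assume that $C$ has edges. We use Stiemke's form of the Farkas lemma \cite{St}: given finitely many vectors in $\Q^d$, either some combination of them with strictly positive integer coefficients is zero, or some rational linear functional is nonnegative on all of them and positive on one. Apply it to the vectors $(m,\delta_b-\delta_a)\in\Q^2\times\Q^V$, where $(a,m,b)$ runs over the edges of $C$ and $(\delta_a)$ is the standard basis of $\Q^V$.

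In the first case, repeat each edge as many times as its coefficient. The resulting graph is connected, and each vertex has as many incoming as outgoing edges. An Euler circuit is then a closed walk whose labels add up to zero, which is impossible.

So there is a functional $(\ell,h)$ as in the second case. An edge of positive weight lies on a closed walk in $C$, along which the terms in $h$ cancel. Hence $\ell\neq0$, and a positive rescaling makes $\ell$ primitive.
\end{proof}

\subsubsection{Proof of (1).}
Suppose that the origin is extremal, and take $\mu$ from Theorem \ref{th:mz}. Let $B(z)$ be the brick containing $z$, where bricks are made half-open for this purpose. The arrow $B(z)\to B(g(z))$ defines an edge $e(x)$ of $\Gamma$ that depends only on $x=\pi(z)$. Let $C$ be the subgraph formed by the values that $e$ takes with positive probability.

By the ergodic theorem, for almost every $x$ the walk $e(x),e(G(x)),\dots$ stays in $C$ and uses each edge of $C$ with positive frequency. In particular $C$ is strongly connected. With the weights of Lemma \ref{lem:weights}, the total weight of the first $j$ steps grows linearly in $j$. But this total is $\ell(g^j(z)-z)+O(1)$, which is $o(j)$ almost surely. This is a contradiction.

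\subsubsection{Proof of (2).}
Number the strongly connected components $C_1,\dots,C_s$ of $\Gamma$ so that no edge goes from one component to an earlier one. Let $N_k\subset\T^2$ be the union of the sets $\pi(B_a)$ with $a\in C_k\cup\dots\cup C_s$. Then $N_1=\T^2$, $N_{s+1}=\emptyset$ and $G(N_k)\subset\inter N_k$. If some $\partial N_k$ has an essential component, this component is free for $G$. It lifts to a free curve in $\A_\ell$, where $\ell$ is a primitive form vanishing on its homotopy class, and we are done.

Otherwise, by \S\ref{sec:curves}, for each $k$ one of $\inter N_k$ and $\T^2\setminus N_k$ is large. Let $k$ be the last index for which $\inter N_k$ is large; then $\T^2\setminus N_{k+1}$ is large too. Take $\ell$ and $h$ from Lemma \ref{lem:weights} applied to $C_k$, and consider the bricks $B_a+m$ such that
\[
a\in C_{k+1}\cup\dots\cup C_s,\qquad\text{or}\qquad a\in C_k\ \text{ and }\ h(a)+\ell(m)\geq0 .
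\]
This family is closed under following arrows, and invariant under $\Z^2\cap\ker\ell$. Its union therefore projects to a set $U\subset\A_\ell$ with $\hat g(U)\subset\inter U$.

Near the end $\ell=+\infty$, the set $U$ coincides with the preimage of $N_k$. Near the other end it coincides with the preimage of $N_{k+1}$. Each of the two large sets contains a simple closed curve whose class generates $\Z^2\cap\ker\ell$. Lifting these curves and translating them far enough, we get essential simple closed curves $\alpha\subset\inter U$ and $\beta\subset\A_\ell\setminus U$.

Between $\alpha$ and $\beta$, the set $\partial U$ consists of finitely many disjoint circles. If all of them bounded disks, we could go from $\alpha$ to $\beta$ without meeting $\partial U$, which is absurd. So one of them is essential, and it is free because $\hat g(\partial U)\subset\inter U$. \qed

\section{Free curves and fixed points}

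By Lemma \ref{lem:level}(2), the curve intersection property forces every integer form to take an integer value on $\rho(f)$. To deduce Theorem B from Theorem A, it remains to see what this means for a segment.

\subsection{An arithmetic lemma.}

\begin{lemma}\label{lem:lattice}
Let $K\subset\R^2$ be a compact segment or a point. If every integer form takes an integer value on $K$, then $K$ meets $\Z^2$.
\end{lemma}

\begin{proof}
The hypothesis and the conclusion are invariant under $\GL(2,\Z)$ and under integer translations. Write $K=[u,v]$ and $v-u=(a,b)$; we may assume $a,b\geq0$. If $ab=0$, then $K$ is the product of its two coordinate projections. Each of them contains an integer, and we are done.

As long as $ab>0$, apply to $K$ the shear $(x,y)\mapsto(x-y,y)$ if $a\geq b$, and the shear $(x,y)\mapsto(x,y-x)$ if $a<b$. On $(a,b)$ this is the Euclidean algorithm. So either we reach the case $ab=0$, or $a$ and $b$ stay positive and both tend to $0$.

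In the latter case, start from a stage where $a+b<1$, and translate $K$ by an integer vector so that it meets both coordinate axes. On $K$ we then have $|x-y|\leq a+b<1$, so the integer value taken by $x-y$ is $0$. Thus the next segment also meets both axes, and by induction so do all later ones. Their lengths tend to $0$, so their endpoints tend to the origin. But the shears preserve $\det(u,v)$, which must therefore be $0$. Hence $K$ lies on a line through the origin. This line is not an axis, and $K$ meets the axes, so $0\in K$.
\end{proof}

\subsection{Proof of Theorem B.}
Suppose that $F$ has the curve intersection property and that $\rho(f)$ has empty interior. By Theorem \ref{th:mz}, $\rho(f)$ is a compact segment or a point. By Lemmas \ref{lem:level}(2) and \ref{lem:lattice}, it contains some $p\in\Z^2$. Theorem A gives $z$ with $f(z)=z+p$, and $\pi(z)$ is a fixed point of $F$. \qed

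\end{document}
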